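\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}

\title[Sums of Toeplitz eigenvalues in several variables]{On the maximizers of sums of Toeplitz eigenvalues in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We study the sets $\Omega\subset\C^d$, $d\ge2$, of prescribed measure that maximize the sum of the first $K$ eigenvalues of the Toeplitz operator $T_\Omega$ on the Fock space. Among Reinhardt sets, the ball is a maximizer exactly when $K=\binom{n+d}{d}$ for some $n$, and it is then the only one. This follows from an explicit bound, valid for every $K$, in the spirit of Lov\'asz's form of the Kruskal--Katona theorem. In $\C^2$ the result covers all circular sets and all Hartogs sets. For $K=2$ we solve the problem among all measurable sets, in every dimension: up to translations and unitary maps, the maximizers are the superlevel sets of $(1+\pi|z_1|^2)e^{-\pi|z|^2}$. All the results hold for every value of the measure.
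\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Abreu \cite{abreu} has recently shown that every set $\Omega\subset\C$ of finite measure satisfies
\begin{equation}\label{eq:planar}
\sum_{k=1}^K\lambda_k(\Omega)\le\sum_{k=1}^K\lambda_k(\Omega^*)\qquad\text{for all }K\ge1.
\end{equation}
Here $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\cdots$ is the spectrum of the Fock space Toeplitz operator $T_\Omega$, and $\Omega^*$ is the centered ball with $|\Omega^*|=|\Omega|$. The inequality had been conjectured by Nicola, Riccardi and Tilli, who proved it for radial sets \cite{NRT1}.

Much less is known in $\C^d$ for $d\ge2$. Balls are optimal for $K=1$ \cite{NT}, and optimal sets exist for every $K$ \cite{NRT2}, but they have not been identified for $K\ge2$. As pointed out in \cite[Section 5.1.1]{NRT2}, the question is open even among \emph{Reinhardt sets}, that is, sets invariant under the rotation of each coordinate separately. Our main result determines exactly when \eqref{eq:planar} holds in this class.

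\begin{theorem}\label{th:shells}
Let $d\ge2$, $K\ge1$ and $s>0$. The ball maximizes $\sum_{k=1}^K\lambda_k(\Omega)$ among Reinhardt sets $\Omega\subset\C^d$ of measure $s$ if and only if
\begin{equation}\label{eq:shell}
K=\binom{n+d}{d}\qquad\text{for some integer }n\ge0.
\end{equation}
In that case it is the only maximizer, up to null sets.
\end{theorem}

The symmetry assumption can be weakened by one rotation (Theorem \ref{th:weaker}). In $\C^2$, for instance, it is enough that $e^{i\vartheta}\Omega=\Omega$ for all real $\vartheta$. Our second result settles the first open case, $K=2$, with no symmetry assumption at all.

\begin{theorem}\label{th:two}
Let $d\ge2$ and $s>0$, and choose $\tau_s\in(0,1)$ so that
\[
D_s=\bigl\{z\in\C^d:\ (1+\pi|z_1|^2)e^{-\pi|z|^2}>\tau_s\bigr\}
\]
has measure $s$. Then every measurable $\Omega\subset\C^d$ with $|\Omega|=s$ satisfies
\[
\lambda_1(\Omega)+\lambda_2(\Omega)\le\int_{D_s}(1+\pi|z_1|^2)e^{-\pi|z|^2}\,dV(z).
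\]
Equality holds if and only if $\Omega$ is, up to a null set, the image of $D_s$ under a unitary map followed by a translation.
\end{theorem}

To see where \eqref{eq:shell} comes from, recall that the sum of the first $K$ eigenvalues is the largest energy that $K$ orthonormal functions can place in $\Omega$. For a ball the eigenfunctions are the monomials, and those of equal degree share the same eigenvalue. The numbers \eqref{eq:shell}, which we call \emph{closed shells}, count the monomials of degree at most $n$. The energy density of these monomials is $Q_{n+1}(\pi|z|^2)$, where
\[
Q_a(x)=\frac1{\Gamma(a)}\int_x^\infty y^{a-1}e^{-y}\,dy .
\]
Both this density and the number of monomials make sense for real $n$. The interpolated expression turns out to be an upper bound for every $K$.

\begin{theorem}\label{th:bound}
Let $d\ge2$ and $K\ge1$, and define the real number $a\ge1$ by $a(a+1)\cdots(a+d-1)=d!\,K$. Every Reinhardt set $\Omega\subset\C^d$ with $0<|\Omega|<\infty$ satisfies
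\begin{equation}\label{eq:bound}
\sum_{k=1}^K\lambda_k(\Omega)\le\int_{\Omega^*}Q_a(\pi|z|^2)\,dV(z).
\end{equation}
Equality holds if and only if $a$ is an integer and $\Omega=\Omega^*$ up to a null set.
\end{theorem}

These questions are closely tied to quantum information theory. The proof of \eqref{eq:planar} in \cite{abreu} rests on De Palma's majorization theorem for Husimi functions \cite{depalma}. That theorem in turn comes from a result of De Palma, Trevisan and Giovannetti on one-mode Gaussian channels \cite{DTG}, which fails for two modes \cite{DMLG}. Theorem \ref{th:two} shows that the planar picture itself breaks down when $d\ge2$, since no set is optimal for both $K=1$ and $K=2$. Theorem \ref{th:shells} identifies the part of it that survives. Through the Bargmann transform, all our statements apply to Daubechies' time-frequency localization operators on $L^2(\R^d)$ \cite{daubechies}; see \cite{svela} for the role of Reinhardt sets in that setting.

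The proof of Theorem \ref{th:bound} borrows from extremal set theory. Passing to a real parameter is Lov\'asz's device for the Kruskal--Katona theorem \cite{lovasz}, and our scheme (shifting, then a double induction) is modeled on Frankl's proof of that result \cite{frankl}. The inductive step uses an integration by parts over superlevel sets whose one-variable version appears in \cite{NRT1}. In several variables it produces a boundary term, which is the same optimization problem in one dimension less. The difficulty is that this boundary term and the bulk term compete, and they must be balanced with no loss at all. This is achieved by a sharp inequality for incomplete gamma functions (Lemma \ref{lem:gamma}), proved in Section \ref{sec:gamma}. The induction is carried out in Section \ref{sec:proof}.

Theorem \ref{th:two} is proved in Section \ref{sec:free} by a different method, starting from the existence theorem of \cite{NRT2}. We show that, for any $K$, the first $K$ eigenfunctions of an optimal set depend on at most $K(K-1)/2$ complex variables, after a translation and a unitary map (Theorem \ref{th:reduction}). For $K=2$ this reduces the problem to the plane. The argument uses the subharmonicity of $\log\sum|f_k|^2$, the property on which \cite{NT} is based. For $K=1$, a proof of the optimality of discs through existence and rigidity of maximizers was given by Ramos \cite{ramos}.

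Section \ref{sec:ext} treats weaker symmetries, weighted Bergman spaces and Wehrl-type inequalities. We conjecture that \eqref{eq:bound} holds for all measurable sets when $K$ is a closed shell. We do not prove this: for $d\ge2$ and $K\ge3$ the maximizers among all sets remain unknown.

\section{Preliminary results}

\subsection{Notation and setting}

Let $dV$ be Lebesgue measure on $\C^d$. We write $\Fock=\Fock(\C^d)$ for the space of entire functions in $L^2(\C^d,e^{-\pi|z|^2}dV)$. For $0<|\Omega|<\infty$, the operator $T_\Omega$ on $\Fock$ is defined by
\[
\langle T_\Omega f,g\rangle=\int_\Omega f\,\overline g\,e^{-\pi|z|^2}dV .
\]
It is compact, positive and injective, and its spectrum is unchanged when $\Omega$ is moved by a translation or a unitary map. The joint Husimi function of $F=(f_1,\dots,f_K)\in\Fock^K$ is
\[
u_F(z)=|F(z)|^2e^{-\pi|z|^2},\qquad |F|^2=|f_1|^2+\dots+|f_K|^2 .
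\]
By Ky Fan's principle,
\begin{equation}\label{eq:kyfan}
\sum_{k=1}^K\lambda_k(\Omega)=\max\Bigl\{\int_\Omega u_F\,dV:\ F\in\Fock^K\text{ orthonormal}\Bigr\}.
\end{equation}
If $F\ne0$, then $u_F$ is real analytic, positive almost everywhere and vanishes at infinity. Hence $\tau\mapsto|\{u_F>\tau\}|$ is a continuous decreasing bijection of $(0,\max u_F]$ onto $[0,\infty)$. By the bathtub principle \cite[Theorem 1.14]{liebloss}, the superlevel set of measure $s$ is the only set of that measure, up to null sets, on which the integral of $u_F$ is maximal.

Let $\N_0=\{0,1,\dots\}$ and $\R_+=[0,\infty)$, and let $\epsilon_1,\dots,\epsilon_d$ be the unit vectors. The substitution $t_j=\pi|z_j|^2$ carries $dV$ to Lebesgue measure on $\R_+^d$. Reinhardt sets $\Omega$ thus correspond to sets $E\subset\R_+^d$ of the same measure. Centered balls correspond to the simplices $\{|t|_1<r\}$, of measure $r^d/d!$, where $|t|_1=t_1+\dots+t_d$. The monomials $e_\alpha=(\pi^{|\alpha|}/\alpha!)^{1/2}z^\alpha$ form an orthonormal basis of $\Fock$, with Husimi functions
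\[
p_\alpha(t)=p_{\alpha_1}(t_1)\cdots p_{\alpha_d}(t_d),\qquad p_k(x)=\frac{x^k}{k!}e^{-x}.
\]
If $\Omega$ is a Reinhardt set, integration in the angles shows that $T_\Omega$ is diagonal in this basis, with eigenvalues $\int_Ep_\alpha$. For a finite set $A\subset\N_0^d$ we therefore put
\[
u_A=\sum_{\alpha\in A}p_\alpha,\qquad J_s(A)=\max_{|E|=s}\int_Eu_A\,dt .
\]
For $A\neq\emptyset$, the function $s\mapsto J_s(A)$ is of class $C^1$ and increases from $0$ to $\#A$, with
\begin{equation}\label{eq:Jprime}
\frac{d}{ds}J_s(A)=\tau,\qquad\text{where }|\{u_A>\tau\}|=s .
\end{equation}

Next, let $\gamma_a(x)=x^{a-1}e^{-x}/\Gamma(a)=-Q_a'(x)$ for $a>0$, and set $Q_0=0$. The polynomial
\begin{equation}\label{eq:N}
N_d(a)=\frac{a(a+1)\cdots(a+d-1)}{d!}=\int_0^\infty Q_a(x)\frac{x^{d-1}}{(d-1)!}\,dx
\end{equation}
is increasing and convex on $\R_+$, and $N_d(1)=1$. For $a\ge1$ and $d\ge2$ we have
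\begin{equation}\label{eq:pascal}
Q_a-Q_{a-1}=\gamma_a,\qquad N_d(a)-N_d(a-1)=N_{d-1}(a).
\end{equation}
For real $K=N_d(a)\ge0$, $s=r^d/d!$ and $0<\tau<1$, define
\[
G_d(K,s)=\int_0^rQ_a(x)\frac{x^{d-1}}{(d-1)!}\,dx,\qquad
H_d(K,\tau)=\int_0^\infty(Q_a(x)-\tau)_+\frac{x^{d-1}}{(d-1)!}\,dx .
\]
Then $G_d(K,|\Omega|)$ is the right-hand side of \eqref{eq:bound}, and
\begin{equation}\label{eq:legendre}
H_d(K,\tau)=\max_{\sigma\ge0}\bigl(G_d(K,\sigma)-\tau\sigma\bigr).
\end{equation}

The discrete simplex $\Delta_n=\{\alpha\in\N_0^d:|\alpha|\le n\}$ has $N_d(n+1)$ elements, and the multinomial theorem gives $u_{\Delta_n}(t)=Q_{n+1}(|t|_1)$. This function is strictly decreasing in $|t|_1$, so $J_s(\Delta_n)=G_d(\#\Delta_n,s)$ for all $s$. Theorems \ref{th:shells} and \ref{th:bound} will be deduced from the following statement.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $s>0$, and let $A\subset\N_0^d$ be finite and nonempty. Then
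\[
J_s(A)\le G_d(\#A,s),
\]
with equality if and only if $A=\Delta_n$ for some $n\ge0$.
\end{theorem}

\subsection{Preliminary lemmas}

We start with two inequalities in one variable. The first is the theorem of \cite{NRT1}, and the second is a special case of a result in \cite{abreu_sphere}. They have a short common proof. Write $b_{n,i}(x)=\binom ni x^i(1-x)^{n-i}$.

\begin{lemma}\label{lem:onedim}
Let $I\subset\N_0$ have $k\ge1$ elements, and let $E\subset\R_+$ have finite measure $\sigma$.
\begin{enumerate}
\item[(i)] We have $\int_E\sum_{i\in I}p_i\le\int_0^\sigma\sum_{i<k}p_i$. The inequality is strict if $\sigma>0$ and $I\ne\{0,\dots,k-1\}$.
\item[(ii)] If $I\subset\{0,\dots,n\}$ and $E\subset[0,1]$, then $\int_E\sum_{i\in I}b_{n,i}\le\int_0^\sigma\sum_{i<k}b_{n,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0=0$ and let $X_1<X_2<\cdots$ be the points of a Poisson process of unit rate. Then $p_i(x)$ is the probability that $X_i\le x<X_{i+1}$. Put $U=\bigcup_{i\in I}[X_i,X_{i+1})$. The spacings $X_{i+1}-X_i$ are exchangeable, so $|U|$ has the same law as $X_k$. Hence
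\[
\int_E\sum_{i\in I}p_i=\mathbb E\,|E\cap U|\le\mathbb E\min(\sigma,|U|)=\mathbb E\min(\sigma,X_k)=\int_0^\sigma\sum_{i<k}p_i .
\]
For the strict inequality, pick $i<j$ with $i\notin I$ and $j\in I$, and pick $0<x<y$ with $|E\cap(x,y)|>0$. With positive probability $X_i<x$, $X_{i+1}>y$ and $X_{j+1}-X_j>\sigma$. On this event $|E\cap U|<\sigma<|U|$.

For (ii), use the same computation with $X_0=0$, $X_{n+1}=1$, and $X_1<\dots<X_n$ the order statistics of $n$ independent uniform points of $[0,1]$. Their spacings are again exchangeable.
\end{proof}

We call $A\subset\N_0^d$ \emph{shifted} if, whenever $\alpha\in A$ and $\alpha_i\ge1$,
\[
\alpha-\epsilon_i\in A\qquad\text{and}\qquad\alpha-\epsilon_i+\epsilon_j\in A\quad\text{for all }j>i .
\]

\begin{lemma}\label{lem:shift}
For every finite $A\subset\N_0^d$ there is a shifted set $\widetilde A$ with $\#\widetilde A=\#A$ and $J_s(A)\le J_s(\widetilde A)$ for all $s>0$. If $\widetilde A=\Delta_n\neq A$, the inequality is strict for all $s>0$.
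\end{lemma}

\begin{proof}
Let $v$ be one of the vectors $\epsilon_i$ or $\epsilon_i-\epsilon_j$, $i<j$. Split $\N_0^d$ into lines parallel to $v$, each parametrized by $\alpha_i$. The \emph{compression} $A^v$ is obtained by replacing, on each line, the points of $A$ by the same number of points with the smallest values of $\alpha_i$. Let $E$ be a set attaining $J_s(A)$.

Suppose $v=\epsilon_i$. Replace each section of $E$ in the direction $t_i$ by the interval of the same length starting at $0$, and call the resulting set $E^v$. Then $|E^v|=s$. Applying Lemma \ref{lem:onedim}(i) to each line and each section, we get $\int_Eu_A\le\int_{E^v}u_{A^v}$, with strict inequality if $A^v\ne A$.

Suppose $v=\epsilon_i-\epsilon_j$. Write $t_i=xy$ and $t_j=(1-x)y$, with $0\le x\le1$ and $y>0$. Then
\[
dt_i\,dt_j=y\,dx\,dy,\qquad p_l(t_i)\,p_{n-l}(t_j)=p_n(y)\,b_{n,l}(x).
\]
Rearranging the sections of $E$ in the variable $x$ and using Lemma \ref{lem:onedim}(ii), we obtain $J_s(A)\le J_s(A^v)$ in this case too.

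A compression that changes $A$ lowers the nonnegative integer $\sum_{\alpha\in A}\sum_i(d+1-i)\alpha_i$. After finitely many of them we reach a set $\widetilde A$ fixed by all compressions, and such a set is shifted. Compressions of the second kind preserve the number of indices of each degree, so they cannot turn a different set into $\Delta_n$. Thus, if $\widetilde A=\Delta_n\ne A$, the last compression was of the first kind and increased $J_s$ strictly.
\end{proof}

For $A\subset\N_0^d$ we put $A^-=\{\alpha\in\N_0^d:\alpha+\epsilon_1\in A\}$. When $d\ge2$ we also put $A_k=\{\beta\in\N_0^{d-1}:(k,\beta)\in A\}$, so that $\#A=\#A^-+\#A_0$. The next lemma is a real-parameter form of Macaulay's theorem \cite{macaulay}; we include the proof.

\begin{lemma}\label{lem:macaulay}
If $A\subset\N_0^d$ is shifted and $\#A=N_d(a)$ with $a\ge1$, then $\#A^-\le N_d(a-1)$.
\end{lemma}

\begin{proof}
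The case $d=1$ is clear, and we argue by induction on $d$. The nonempty slices $A_0,\dots,A_l$ are shifted, and $A_{k+1}\subset(A_k)^-$. Write $\#A_k=N_{d-1}(b_k)$ with $b_k\ge1$. The inductive hypothesis gives $b_{k+1}\le b_k-1$, whence $1\le b_k\le b_0-k$. By \eqref{eq:pascal},
\[
N_d(a)\le\sum_{k=0}^lN_{d-1}(b_0-k)=N_d(b_0)-N_d(b_0-l-1)\le N_d(b_0).
\]
So $b_0\ge a$, and $\#A^-=N_d(a)-N_{d-1}(b_0)\le N_d(a-1)$.
\end{proof}

\section{A lemma on incomplete gamma functions}\label{sec:gamma}

The following inequality is the analytic core of Theorem \ref{th:main}. Its proof uses comparison techniques familiar from total positivity \cite{karlin} and from the convex ordering of distributions \cite{vanzwet}.

\begin{lemma}\label{lem:gamma}
Let $d\ge2$, $a\ge1$ and $r>0$. Put $K=N_d(a)$, $s=r^d/d!$ and $\tau=Q_a(r)$. Then, for every real $k$ with $N_{d-1}(a)\le k\le K$,
\begin{equation}\label{eq:key}
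G_d(K-k,s)+H_{d-1}(k,\tau)\le G_d(K,s),
\end{equation}
with equality if and only if $k=N_{d-1}(a)$.
\end{lemma}

\begin{proof}
Put $m=d-1$, and let $\phi(k)$ be the left-hand side of \eqref{eq:key}. It is continuous on $[N_m(a),K]$. Define $b$ and $c$ by
\begin{equation}\label{eq:bc}
N_m(b)=k,\qquad N_d(c)=K-k .
\end{equation}
At $k=N_m(a)$ we have $b=a$ and $c=a-1$. An integration by parts and \eqref{eq:pascal} then give
\[
H_m(k,\tau)=\int_0^r\gamma_a(x)\frac{x^m}{m!}\,dx=G_d(K,s)-G_d(K-k,s),
\]
so equality holds in \eqref{eq:key}. It remains to prove that $\phi'(k)<0$ for $N_m(a)<k<K$. We fix such a $k$, for which $b>a$ and $0<c<a-1$.

\smallskip
\textbf{Step A.} Reduction to a monotone ratio. Let
\[
q_a(x)=\frac{\partial}{\partial a}Q_a(x)=\int_x^\infty\bigl(\log w-\psi(a)\bigr)\gamma_a(w)\,dw,\qquad\psi=\Gamma'/\Gamma .
\]
This function vanishes at $0$ and at $\infty$, and it first increases and then decreases. It is therefore positive on $(0,\infty)$. Define an increasing diffeomorphism $y=y(x)$ of $(0,\infty)$ by $Q_b(y(x))=Q_a(x)$, and put
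\[
\theta(x)=\frac{x\,y'(x)}{y(x)}=\frac{x\,\gamma_a(x)}{y\,\gamma_b(y)} .
\]
The integrand defining $H_m(k,\tau)$ is supported in $[0,y(r)]$ and vanishes at $y(r)$. Differentiating in $k$ and changing variables, we find
\[
\phi'(k)=\int_0^r(\rho_1-\rho_2)\,dx,\qquad
\rho_1(x)=\frac{q_b(y)\,y^{m-1}\,y'}{(m-1)!\,N_m'(b)},\qquad
\rho_2(x)=\frac{q_c(x)\,x^m}{m!\,N_d'(c)} .
\]
Differentiation of \eqref{eq:N} shows that $\rho_1$ and $\rho_2$ are probability densities on $(0,\infty)$. If $\rho_1/\rho_2$ is strictly increasing, then $\rho_1-\rho_2$ changes sign exactly once, from negative to positive, and so $\phi'(k)<0$. Up to a positive constant, $\rho_1/\rho_2$ equals
\begin{equation}\label{eq:factors}
\theta(x)\cdot\frac{q_b(y(x))}{q_a(x)}\cdot\frac{x^{-a}q_a(x)}{x^{-c}q_c(x)}\cdot\Bigl(y(x)^m\,x^{a-c-m-1}\Bigr).
\end{equation}
We show that the first factor is strictly increasing and that the other three are nondecreasing.

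\smallskip
\textbf{Step B.} The function $\theta$ increases strictly from $a/b$ to $1$. Put $\eta(\xi)=\log y(e^\xi)$, so that $\eta'(\xi)=\theta(e^\xi)>0$. Suppose that $\eta''(\xi_0)=0$, and let $\beta\xi+\delta$ be the tangent line to $\eta$ at $\xi_0$. Then
\[
h(\xi)=Q_b(e^{\beta\xi+\delta})-Q_a(e^\xi)=Q_b(e^{\beta\xi+\delta})-Q_b(e^{\eta(\xi)})
\]
vanishes to order at least three at $\xi_0$ and tends to $0$ at $\pm\infty$. By Rolle's theorem, $h'$ has at least four zeros counted with multiplicity.

Now $h'$ is a difference of two positive functions. It has the same zeros, with the same multiplicities, as the difference of their logarithms, which is
\[
g(\xi)=C+(a-b\beta)\xi-e^\xi+e^{\beta\xi+\delta}
\]
for a constant $C$. Hence $g''=\beta^2e^{\beta\xi+\delta}-e^\xi$ has at least two zeros counted with multiplicity. This forces $\beta=1$ and $\delta=0$. But then $g$ is affine with slope $a-b\ne0$, a contradiction.

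So $\eta''$ never vanishes, and $\theta$ is strictly monotone. Since $1-Q_a(x)\sim x^a/\Gamma(a+1)$ as $x\to0$, we have $\eta(\xi)/\xi\to a/b$ at $-\infty$. Since $\log Q_a(x)\sim-x$ as $x\to\infty$, we have $\eta(\xi)/\xi\to1$ at $+\infty$. These are also the limits of the monotone function $\eta'$, which proves the claim.

\smallskip
\textbf{Step C.} The second factor. For $0<\sigma<1$ let $v_a(\sigma)=q_a(x)$ and $v_b(\sigma)=q_b(y(x))$, where $x=Q_a^{-1}(\sigma)$. Both functions tend to $0$ at the endpoints. Moreover $v_a'=\log x-\psi(a)$ and $v_b'=\log y-\psi(b)$, so that
\[
-v_a''=\frac1{x\gamma_a(x)}>0,\qquad -v_b''=\frac1{y\gamma_b(y)}=-\theta\,v_a'' .
\]
By Step B, $\theta$ is decreasing as a function of $\sigma$. For a concave function $v$ on $[0,1]$ that tends to $0$ at the endpoints, Green's formula reads
\[
v=(1-\sigma)L+\sigma R,\qquad v'=R-L,
\]
where $L(\sigma)=-\int_0^\sigma w\,v''(w)\,dw$ and $R(\sigma)=-\int_\sigma^1(1-w)\,v''(w)\,dw$. The monotonicity of $\theta$ gives $L_b\ge\theta L_a$ and $R_b\le\theta R_a$ at every point. Therefore
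\[
v_b'v_a-v_a'v_b=R_bL_a-R_aL_b\le0 .
\]
Thus $v_b/v_a$ is nonincreasing in $\sigma$, that is, nondecreasing in $x$.

\smallskip
\textbf{Step D.} The third factor. Let
\[
\EE(x)=\int_0^\infty\frac{e^{-w}}{x+w}\,dw=e^x\int_x^\infty\frac{e^{-w}}w\,dw .
\]
The Laplace transform of $Q_a$ at $\beta>0$ is $(1-(1+\beta)^{-a})/\beta$. That of $q_a$ is therefore $(1+\beta)^{-a}\cdot\log(1+\beta)/\beta$, the product of the transforms of $\gamma_a$ and of $e^{-x}\EE(x)$. So $q_a$ is the convolution of these two functions, which we write as
\begin{equation}\label{eq:conv}
\Gamma(a)\,e^xx^{-a}q_a(x)=\int_0^1(1-w)^{a-1}\EE(xw)\,dw .
\end{equation}
Since $\EE'=\EE-1/x$, the function $\kappa=-x\EE'/\EE$, which takes values in $(0,1)$, equals $1/\EE-x$. The Cauchy--Schwarz inequality gives $\EE^2\le-\EE'$, so $\kappa$ is nondecreasing.

By \eqref{eq:conv}, the quantity $-x\frac d{dx}\log\bigl(e^xx^{-a}q_a(x)\bigr)$ is the mean of $w\mapsto\kappa(xw)$ with respect to the weight $(1-w)^{a-1}\EE(xw)$ on $(0,1)$. The same holds with $c$ in place of $a$. The weight for $a$ is the weight for $c$ multiplied by the decreasing function $(1-w)^{a-c}$. By Chebyshev's integral inequality, the mean for $a$ is at most the mean for $c$. Hence the third factor in \eqref{eq:factors} is nondecreasing.

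\smallskip
\textbf{Step E.} The fourth factor. Its logarithmic derivative, multiplied by $x$, equals
\[
m\theta+a-c-m-1\ \ge\ (a-1-c)-m\,\frac{b-a}b .
\]
By \eqref{eq:bc} and \eqref{eq:pascal}, $N_d(a-1)-N_d(c)=N_m(b)-N_m(a)$. Convexity then gives
\begin{equation}\label{eq:convex}
(a-1-c)\,N_d'(a-1)\ge(b-a)\,N_m'(a).
\end{equation}
We also have $d\,N_d(a-1)=(a-1)N_m(a)$ and $N_m'(a)/N_m(a)=\sum_{j=0}^{m-1}(a+j)^{-1}\ge m/(a+m)$. It follows that
\[
m\,d\,N_d'(a-1)=mN_m(a)+m(a-1)N_m'(a)\le a\,d\,N_m'(a).
\]
Together with \eqref{eq:convex}, this yields $a-1-c\ge m(b-a)/a\ge m(b-a)/b$. So the fourth factor is nondecreasing, and the lemma is proved.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove Theorem \ref{th:main} in Steps I--III, and deduce Theorems \ref{th:bound} and \ref{th:shells} in Step IV. For $d=1$, Theorem \ref{th:main} is Lemma \ref{lem:onedim}(i). Let $d\ge2$ and $\#A=K=N_d(a)\ge1$. We assume the theorem in dimension $d-1$, and in dimension $d$ for sets with fewer than $K$ elements; for the empty set the inequality is trivial. By Lemma \ref{lem:shift}, both the inequality and the equality case need only be proved when $A$ is shifted.

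\medskip
\textbf{Step I: Removal of a face.} Let $s>0$, and let $E=\{u_A>\tau\}$ have measure $s$. Since $p_0+p_0'=0$ and $p_k+p_k'=p_{k-1}$ for $k\ge1$, we have
\[
u_A+\frac{\partial u_A}{\partial t_1}=u_{A^-},\qquad u_A(0,t')=u_{A_0}(t') .
\]
The function $(u_A-\tau)_+$ is Lipschitz with compact support in $\R_+^d$. Integrating its derivative with respect to $t_1$ over $\R_+^d$, we obtain
\begin{equation}\label{eq:face}
J_s(A)=\int_Eu_{A^-}\,dt+\int_{\R_+^{d-1}}(u_{A_0}-\tau)_+\,dt' .
\end{equation}
Let $k=\#A_0$ and $\sigma=|\{u_{A_0}>\tau\}|$. By Lemma \ref{lem:macaulay} and \eqref{eq:pascal},
\begin{equation}\label{eq:range}
1\le N_{d-1}(a)\le k\le K .
\end{equation}
The theorem in dimension $d-1$ and \eqref{eq:legendre} bound the last integral in \eqref{eq:face}:
\begin{equation}\label{eq:slice}
\int_{\R_+^{d-1}}(u_{A_0}-\tau)_+\,dt'=J_\sigma(A_0)-\tau\sigma\le G_{d-1}(k,\sigma)-\tau\sigma\le H_{d-1}(k,\tau).
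\end{equation}
Applying the inductive hypothesis to $A^-$ as well, we arrive at
\begin{equation}\label{eq:recursion}
J_s(A)\le G_d(K-k,s)+H_{d-1}(k,\tau).
\end{equation}

\medskip
\textbf{Step II: Identification of the level.} Lemma \ref{lem:gamma} requires $\tau=Q_a(r)$, whereas the level in \eqref{eq:recursion} depends on $A$. The two agree at the worst value of $s$. Indeed, the function
\[
\delta(s)=J_s(A)-G_d(K,s)
\]
is of class $C^1$ on $(0,\infty)$ and tends to $0$ at both ends. If $\delta<0$ everywhere, there is nothing to prove. Otherwise $\delta$ attains a nonnegative global maximum at some $s=r^d/d!>0$. By \eqref{eq:Jprime}, the condition $\delta'(s)=0$ says precisely that $\tau=Q_a(r)$. From \eqref{eq:range}, \eqref{eq:recursion} and Lemma \ref{lem:gamma} we then get $\delta(s)\le0$. Hence $\delta\le0$ on $(0,\infty)$, which is the desired inequality.

\medskip
\textbf{Step III: The case of equality.} Suppose that $\delta(s)=0$ for some $s>0$. Then $s$ is a maximum point, and equality holds in \eqref{eq:key} and throughout \eqref{eq:slice}. The first equality gives $k=N_{d-1}(a)$. The second gives $J_\sigma(A_0)=G_{d-1}(k,\sigma)$, where $\sigma>0$ because $H_{d-1}(k,\tau)>0$. By induction, $A_0=\{\beta\in\N_0^{d-1}:|\beta|\le n\}$ for some $n$, and so $a=n+1$.

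If $\alpha\in A$, then $(0,\alpha_1+\alpha_2,\alpha_3,\dots,\alpha_d)\in A$ because $A$ is shifted, and hence $|\alpha|\le n$. Thus $A\subset\Delta_n$. Since $\#A=N_d(n+1)$, we conclude that $A=\Delta_n$. Theorem \ref{th:main} is proved.

\medskip
\textbf{Step IV: Back to eigenvalues.} Let $\Omega$ be a Reinhardt set of measure $s$, corresponding to $E\subset\R_+^d$, and let $A$ index its $K$ largest eigenvalues. Then
\[
\sum_{k=1}^K\lambda_k(\Omega)=\int_Eu_A\,dt\le J_s(A)\le G_d(K,s).
\]
Equality forces $A=\Delta_n$, and forces $E$ to be a superlevel set of $Q_{n+1}(|t|_1)$, so that $\Omega=\Omega^*$ up to a null set. Conversely, when $K=\#\Delta_n$, testing \eqref{eq:kyfan} with the monomials of degree at most $n$ shows that $\Omega^*$ attains the bound. This proves Theorem \ref{th:bound}, and also Theorem \ref{th:shells} for closed shells.

Finally, let $\#\Delta_{n-1}<K<\#\Delta_n$ for some $n\ge1$. The eigenvalue of the ball $\{\pi|z|^2<r\}$ on $e_\alpha$ is $1-Q_{|\alpha|+d}(r)$, which decreases with $|\alpha|$. Its first $K$ eigenvalues can therefore be indexed by a set $A$ with $\Delta_{n-1}\subset A\subset\Delta_n$, $n\epsilon_1\in A$ and $n\epsilon_2\notin A$. Then $u_A(r\epsilon_1)>u_A(r\epsilon_2)$, so $\{|t|_1<r\}$ is not a superlevel set of $u_A$, even up to a null set. The superlevel set of the same measure gives a Reinhardt set with a strictly larger sum. \qed

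\section{Maximizers without symmetry assumptions}\label{sec:free}

We use two known results.
\begin{enumerate}
\item[(E)] For all $d,K\ge1$ and $s>0$, the supremum of $\sum_{k=1}^K\lambda_k(\Omega)$ over measurable sets $\Omega\subset\C^d$ of measure $s$ is attained \cite[Section 5]{NRT2}.
\item[(P)] If $F$ is an orthonormal system of $k$ functions in $\Fock(\C)$ and $U\subset\C$ has finite measure, then $\int_Uu_F\,dV\le\int_0^{|U|}Q_k(x)\,dx$. This is \eqref{eq:planar}; see \cite[Theorem 1]{abreu} and \cite[Theorem 5]{depalma}.
\end{enumerate}

Fix $K$ and $s$, and let $\Omega$ be any maximizer in (E). Let $(f_k)_{k\ge1}$ be an orthonormal basis of eigenfunctions of $T=T_\Omega$, with eigenvalues $\lambda_k=\lambda_k(\Omega)$, and put $F=(f_1,\dots,f_K)$. By \eqref{eq:kyfan} and the bathtub principle we may assume, after changing $\Omega$ by a null set, that
\[
\Omega=\{u_F>\tau\}\qquad\text{for some }\tau>0 .
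\]
In particular $\Omega$ is open and bounded. The eigenvalue equation
\[
\lambda_kf_k(z)=\int_\Omega f_k(w)\,e^{\pi z\cdot\overline w}\,e^{-\pi|w|^2}dV(w)
\]
shows that each $f_k$ is of exponential type. Its derivatives, and their products with polynomials, therefore belong to $\Fock$.

\begin{lemma}\label{lem:gap}
We have $\lambda_K>\lambda_{K+1}$.
\end{lemma}

\begin{proof}
Suppose not, and let $W$ be the span of $f_K$ and $f_{K+1}$. For every unit vector $f\in W$, the system $(f_1,\dots,f_{K-1},f)$ attains the maximum in \eqref{eq:kyfan}. So $\Omega$ agrees up to a null set with a superlevel set of its Husimi function. Open sets that agree up to a null set have the same closure. Hence all these Husimi functions are constant on the boundary $\Sigma$ of $\overline\Omega$. It follows that $(|f|^2-|g|^2)e^{-\pi|z|^2}$ is constant on $\Sigma$ for any two unit vectors $f,g\in W$.

Fix $z_0\in\Sigma$ and choose an orthonormal basis $f,g$ of $W$ with $g(z_0)=0$. The pair $f,g$ gives $|f|\ge|g|$ on $\Sigma$. The pairs $(f\pm g)/\sqrt2$ and $(f\pm ig)/\sqrt2$ give $f\overline g=0$ on $\Sigma$. Thus $g=0$ on $\Sigma$, and $g=0$ on $\Omega$ by the maximum principle. This is impossible, since $g$ is entire and nonzero.
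\end{proof}

For $\zeta\in\C^d$ write $\partial_\zeta=\sum_j\zeta_j\,\partial/\partial z_j$.

\begin{lemma}\label{lem:identity}
For every $\zeta\in\C^d$,
\begin{equation}\label{eq:identity}
\sum_{j=1}^K\sum_{k=1}^\infty(\lambda_k-\lambda_j)\,|\langle\partial_\zeta f_j,f_k\rangle|^2
=\tau\int_\Omega\frac{|F|^2\,|\partial_\zeta F|^2-|\partial_\zeta F\cdot\overline F|^2}{|F|^4}\,dV .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity and unitary invariance we may take $\partial_\zeta=\partial=\partial/\partial z_1$. Write $\overline\partial=\partial/\partial\overline z_1$. Since $F\ne0$ on $\overline\Omega$, the function
\[
\varphi=(u_F-\tau)_+\,\partial\log|F|^2,
\]
set equal to zero outside $\Omega$, is Lipschitz with compact support. Hence $\int_\Omega\overline\partial\varphi\,dV=0$. On $\Omega$ we have $\varphi=e^{-\pi|z|^2}\,\partial F\cdot\overline F-\tau\,\partial\log|F|^2$, and so
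\[
\sum_{j=1}^K\int_\Omega\bigl(|\partial f_j|^2-\pi z_1\,\partial f_j\,\overline{f_j}\bigr)e^{-\pi|z|^2}dV=\tau\int_\Omega\overline\partial\partial\log|F|^2\,dV .
\]
The right-hand side is that of \eqref{eq:identity}. On the left, we use $Tf_j=\lambda_jf_j$ and the fact that multiplication by $\pi z_1$ is adjoint to $\partial$ in $\Fock$:
\[
\int_\Omega\pi z_1\,\partial f_j\,\overline{f_j}\,e^{-\pi|z|^2}dV=\langle\pi z_1\partial f_j,Tf_j\rangle=\lambda_j\|\partial f_j\|^2 .
\]
The left-hand side is thus $\sum_j\langle(T-\lambda_j)\partial f_j,\partial f_j\rangle$. Expanding in the basis $(f_k)$ gives \eqref{eq:identity}.
\end{proof}

The right-hand side of \eqref{eq:identity} is nonnegative, while at most $K(K-1)/2$ terms on the left can be positive. This has the following consequence.

\begin{theorem}\label{th:reduction}
Let $\Omega\subset\C^d$ maximize $\sum_{k=1}^K\lambda_k$ among all sets of its measure. After a unitary map and a translation of $\Omega$, its first $K$ eigenfunctions depend only on $z_1,\dots,z_\ell$, where $\ell\le K(K-1)/2$.
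\end{theorem}

\begin{proof}
The complex subspace
\[
Z=\{\zeta\in\C^d:\ \langle\partial_\zeta f_j,f_k\rangle=0\text{ for }1\le k<j\le K\}
\]
has codimension $\ell\le K(K-1)/2$. For $\zeta\in Z$, every term on the left of \eqref{eq:identity} is nonpositive. So all of them vanish, and so does the integrand on the right.

By Lemma \ref{lem:gap}, the first fact gives $\langle\partial_\zeta f_j,f_k\rangle=0$ for $j\le K<k$. Hence $\partial_\zeta F=BF$ for a constant $K\times K$ matrix $B$. The second fact is a case of equality in the Cauchy--Schwarz inequality, and says that $F(z)$ is an eigenvector of $B$ for every $z\in\Omega$. For one of the finitely many eigenvalues $c$ of $B$, the entire map $(B-c)F$ then vanishes on a set of positive measure, and hence everywhere. Thus $\partial_\zeta F=cF$.

Choose unitary coordinates $z=(z',z'')\in\C^\ell\times\C^{d-\ell}$ with $Z=\{z'=0\}$. We have shown that $F(z)=F(z',0)\,e^{\pi z''\cdot\overline w}$ for some $w\in\C^{d-\ell}$. Translating $\Omega$ by $(0,-w)$ replaces $F$ by a constant multiple of $F(z',z''+w)\,e^{-\pi z''\cdot\overline w}$, which does not depend on $z''$.
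\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Let $\Omega$ be any maximizer for $K=2$; one exists by (E). By Theorem \ref{th:reduction} we may assume that
\[
u_F(z)=v(z_1)\,e^{-\pi|z''|^2},\qquad z''=(z_2,\dots,z_d),
\]
where $v$ is the Husimi function of an orthonormal pair $f_1,f_2\in\Fock(\C)$. The sections of $\Omega$ are the sets $U_{z''}=\{v>\tau e^{\pi|z''|^2}\}$. Replace each of them by the centered disc of the same area, and call the resulting set $\Omega'$. Let $u_0=(1+\pi|z_1|^2)e^{-\pi|z|^2}$ be the Husimi function of the orthonormal pair $1,\sqrt\pi z_1$. Using (P) on each section, then the bathtub principle, then \eqref{eq:kyfan}, we get
\[
\lambda_1(\Omega)+\lambda_2(\Omega)=\int_\Omega u_F\,dV\le\int_{\Omega'}u_0\,dV\le\int_{D_s}u_0\,dV\le\lambda_1(D_s)+\lambda_2(D_s).
\]
Since $\Omega$ is a maximizer, equality holds throughout. This gives the value of the maximum and shows that $D_s$ attains it.

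It remains to identify $\Omega$. Equality holds in (P) for almost every section. As $\tau e^{\pi|z''|^2}$ increases to $\max v$, the area of $U_{z''}$ is positive and tends to $0$. Since $1-Q_2(x)\le x^2/2$, we obtain sets $U\subset\C$ of arbitrarily small positive area with
\begin{equation}\label{eq:flat}
\int_U(1-v)\,dV\le\frac{|U|^3}6 .
\end{equation}
Let $(g_k)$ be an orthonormal basis of the orthogonal complement of $f_1,f_2$ in $\Fock(\C)$. The reproducing kernel of $\Fock(\C)$ equals $e^{\pi|z_1|^2}$ on the diagonal, so
\[
1-v(z_1)=e^{-\pi|z_1|^2}\sum_k|g_k(z_1)|^2 .
\]
Suppose that at each zero of $1-v$ some $g_k$ has nonzero derivative. Then $1-v$ grows at least quadratically near each zero. Since $v$ vanishes at infinity, the zeros are finite in number, and $|\{1-v<\varepsilon\}|\le C\varepsilon$ for small $\varepsilon$. Taking $\varepsilon=|U|/(2C)$ gives $\int_U(1-v)\,dV\ge|U|^2/(4C)$ for all sets $U$ of small area, contradicting \eqref{eq:flat}.

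So there is $w\in\C$ with $g_k(w)=g_k'(w)=0$ for all $k$. The span of $f_1,f_2$ therefore contains $e^{\pi z_1\overline w}$ and $z_1e^{\pi z_1\overline w}$, and equals their span. Consequently $v(z_1)=(1+\pi|z_1-w|^2)e^{-\pi|z_1-w|^2}$, and $\Omega$ is a translate of $D_s$.
\end{proof}

\section{Extensions of the main theorem}\label{sec:ext}

\subsection{Hartogs sets and circular sets}

Combined with the results in one variable, Theorem \ref{th:main} covers sets with only $d-1$ rotational symmetries.

\begin{theorem}\label{th:weaker}
Let $d\ge2$ and $0<|\Omega|<\infty$. Suppose that $\Omega\subset\C^d$ is invariant under all maps of one of the following two forms:
\begin{enumerate}
\item[(a)] $z\mapsto(z_1,e^{i\vartheta_2}z_2,\dots,e^{i\vartheta_d}z_d)$;
\item[(b)] $z\mapsto(e^{i\vartheta_2}z_1,e^{i\vartheta_2}z_2,e^{i\vartheta_3}z_3,\dots,e^{i\vartheta_d}z_d)$.
\end{enumerate}
Then \eqref{eq:bound} holds for every $K$. Equality occurs if and only if $K$ is a closed shell and $\Omega$ is a ball up to a null set.
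\end{theorem}

For case (b) we need the spherical analogue of (P), due to Abreu \cite[Theorem 1.5]{abreu_sphere}. Let $\mathfrak m$ be the normalized area on the Riemann sphere. Let $h_1,\dots,h_k$ be polynomials of degree at most $l$, orthonormal with respect to $(l+1)(1+|\zeta|^2)^{-l}d\mathfrak m(\zeta)$. Then every measurable set $U$ satisfies
\begin{equation}\label{eq:sphere}
\int_U\sum_{j=1}^k\frac{|h_j(\zeta)|^2}{(1+|\zeta|^2)^l}\,d\mathfrak m(\zeta)\le\int_0^{\mathfrak m(U)}\sum_{i<k}b_{l,i}(x)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:weaker}]
(a) The operator $T_\Omega$ preserves each space $\Fock(\C)\otimes e_\beta$, $\beta\in\N_0^{d-1}$. Choose the first $K$ eigenfunctions in these spaces, say $k_\beta$ of them in the space with index $\beta$. Let $v_\beta$ be the joint Husimi function of their first factors. The sections $U_{t'}\subset\C$ of $\Omega$ depend only on $t'=(t_2,\dots,t_d)$, and (P) gives
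\[
\sum_{k=1}^K\lambda_k(\Omega)=\sum_\beta\int_{\R_+^{d-1}}p_\beta(t')\int_{U_{t'}}v_\beta\,dV\,dt'\le\int_Eu_A\,dt .
\]
Here $A=\{(i,\beta):i<k_\beta\}$ has $K$ elements, and $E=\{t:t_1<|U_{t'}|\}$ has measure $|\Omega|$. Theorem \ref{th:main} now yields \eqref{eq:bound}.

In the case of equality, $A=\Delta_n$ and $|U_{t'}|=(r-|t'|_1)_+$ almost everywhere, where $r^d/d!=|\Omega|$. Take $\beta$ with $|\beta|=n$. Then $k_\beta=1$, and (P) is an equality for $v_\beta$ and almost every $U_{t'}$. By \cite{NT}, equality in (P) with $k=1$ and $|U|>0$ occurs only if the Husimi function is $e^{-\pi|z_1-w|^2}$ and $U$ is a disc centered at $w$. The point $w$ is determined by $v_\beta$, so it does not depend on $t'$. Hence $\Omega$ is a ball.

(b) Now $T_\Omega$ preserves the spaces $\mathcal H_l\otimes e_\beta$, where $\mathcal H_l$ consists of the homogeneous polynomials of degree $l$ in $z_1,z_2$, and $\beta\in\N_0^{d-2}$. Choose the first $K$ eigenfunctions in these spaces, with $k_{l,\beta}$ of them in each.

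In the variables $y=t_1+t_2$ and $\zeta=z_1/z_2$, Lebesgue measure on $\C^2$ becomes $y\,dy\,d\mathfrak m(\zeta)$. The Husimi function of an orthonormal system in $\mathcal H_l$ is $p_l(y)$ times a function of the form integrated on the left of \eqref{eq:sphere}. Apply \eqref{eq:sphere} to each section of $\Omega$ in the variable $\zeta$, and use the coordinates $x,y$ from the proof of Lemma \ref{lem:shift}. We get $\sum_{k\le K}\lambda_k(\Omega)\le\int_Eu_A$, where $|E|=|\Omega|$ and $A=\{(i,l-i,\beta):i<k_{l,\beta}\}$. Theorem \ref{th:main} again yields \eqref{eq:bound}.

In the case of equality $A=\Delta_n$, so the eigenfunctions span all polynomials of degree at most $n$. Their Husimi function is $Q_{n+1}(\pi|z|^2)$, and $\Omega=\Omega^*$ up to a null set by the bathtub principle. In both cases the converse follows from Theorem \ref{th:bound} and translation invariance.
\end{proof}

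\subsection{Weighted Bergman spaces}

On the unit ball of $\C^d$, let $d\mu=\pi^{-d}(1-|z|^2)^{-d-1}dV$ be the invariant measure. For $\nu>d$, consider the holomorphic functions that are square integrable for the probability measure $\frac{\Gamma(\nu)}{\Gamma(\nu-d)}(1-|z|^2)^\nu d\mu$. Let $\lambda_k^\nu(\Omega)$ be the eigenvalues of the Toeplitz operator of $\Omega$ on this space. For $K=1$ and arbitrary sets, see \cite{kalaj} and the references therein.

\begin{theorem}
If $K$ is a closed shell, the centered ball is the only maximizer of $\sum_{k=1}^K\lambda_k^\nu(\Omega)$, up to null sets, among Reinhardt sets with $\mu(\Omega)=s\in(0,\infty)$.
\end{theorem}

\begin{proof}
The substitution $t_j=|z_j|^2/(1-|z|^2)$ carries $\mu$ to Lebesgue measure on $\R_+^d$, and $\Omega$ to a set $E$ of measure $s$. The eigenfunctions are the normalized monomials. Their squared moduli, multiplied by $(1-|z|^2)^\nu$, are
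\[
\frac{\Gamma(\nu+|\alpha|)}{\Gamma(\nu)\,\alpha!}\,\frac{t^\alpha}{(1+|t|_1)^{\nu+|\alpha|}}=\int_0^\infty p_\alpha(xt)\,\gamma_\nu(x)\,dx .
\]
If $A$ indexes the $K$ largest eigenvalues, Theorem \ref{th:main} therefore gives
\[
\sum_{k=1}^K\lambda_k^\nu(\Omega)=\int_0^\infty\gamma_{\nu-d}(x)\int_{xE}u_A\,dt\,dx\le\int_0^\infty\gamma_{\nu-d}(x)\,G_d(K,x^ds)\,dx .
\]
Among all pairs $A,E$ with $\#A=K$ and $|E|=s$, the last inequality is an equality exactly when $A=\Delta_n$ and $E$ is a simplex $\{|t|_1<r\}$ up to a null set. Such a simplex corresponds to a centered ball.
\end{proof}

\subsection{Wehrl-type inequalities}

Theorem \ref{th:main} also gives a version of De Palma's theorem for several modes. It applies to states that are diagonal in the monomial basis and whose spectrum is constant on shells, as is the spectrum of a thermal state.

Let $w_0\ge w_1\ge\dots\ge0$ satisfy $\sum_\alpha w_{|\alpha|}=1$, and let $\varpi$ be any permutation of $\N_0^d$. Put
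\[
u=\sum_\alpha w_{|\alpha|}\,p_{\varpi(\alpha)}=\sum_{n\ge0}(w_n-w_{n+1})\,u_{\varpi(\Delta_n)},
\]
and let $u^\downarrow$ be the function corresponding to the identity permutation. By Theorem \ref{th:main}, the integral of $u$ over any set is at most the integral of $u^\downarrow$ over the simplex of the same measure. Both functions have total integral $1$. The Hardy--Littlewood--P\'olya theorem then yields
\[
\int_{\R_+^d}\Phi(u)\,dt\le\int_{\R_+^d}\Phi(u^\downarrow)\,dt
\]
for every continuous convex function $\Phi$ on $[0,1]$ with $\Phi(0)=0$.

\begin{thebibliography}{99}

\bibitem{abreu} L.~D. Abreu, \emph{The isoperimetric inequality for the Ky Fan norm}, arXiv:2607.28376.

\bibitem{abreu_sphere} L.~D. Abreu, \emph{Isospectral majorization and isoperimetric inequalities for coherent states on the Bloch sphere}, arXiv:2608.12248.

\bibitem{daubechies} I. Daubechies, \emph{Time-frequency localization operators: a geometric phase space approach}, IEEE Trans. Inform. Theory \textbf{34} (1988), 605--612.

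\bibitem{depalma} G. De Palma, \emph{The Wehrl entropy has Gaussian optimizers}, Lett. Math. Phys. \textbf{108} (2018), 97--116.

\bibitem{DMLG} G. De Palma, A. Mari, S. Lloyd and V. Giovannetti, \emph{Passive states as optimal inputs for single-jump lossy quantum channels}, Phys. Rev. A \textbf{93} (2016), 062328.

\bibitem{DTG} G. De Palma, D. Trevisan and V. Giovannetti, \emph{Passive states optimize the output of bosonic Gaussian quantum channels}, IEEE Trans. Inform. Theory \textbf{62} (2016), 2895--2906.

\bibitem{frankl} P. Frankl, \emph{A new short proof for the Kruskal--Katona theorem}, Discrete Math. \textbf{48} (1984), 327--329.

\bibitem{kalaj} D. Kalaj, \emph{The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact type}, arXiv:2607.20055.

\bibitem{karlin} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{liebloss} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

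\bibitem{lovasz} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979, Problem 13.31.

\bibitem{macaulay} F.~S. Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. (2) \textbf{26} (1927), 531--555.

\bibitem{NRT1} F. Nicola, F. Riccardi and P. Tilli, \emph{The isoperimetric inequality for partial sums of Toeplitz eigenvalues in the Fock space}, arXiv:2503.07069.

\bibitem{NRT2} F. Nicola, F. Riccardi and P. Tilli, \emph{On the existence of extremizers for the sum of eigenvalues of Toeplitz operators}, arXiv:2607.20965.

\bibitem{NT} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{ramos} J.~P.~G. Ramos, \emph{Eigenfunctions, free boundaries, and time-frequency localization}, arXiv:2607.21590.

\bibitem{svela} E.~A.~T. Svela, \emph{Extensions of Daubechies' theorem: Reinhardt domains, Hagedorn wavepackets and mixed-state localization operators}, arXiv:2410.18769.

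\bibitem{vanzwet} W.~R. van Zwet, \emph{Convex Transformations of Random Variables}, Mathematisch Centrum, Amsterdam, 1964.

\end{thebibliography}

\end{document}
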